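# On the first Hochschild cohomology under radical embeddings and stable equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be obtained from a quiver algebra $A$ by gluing any number of vertices. Outside one configuration in characteristic two, we decompose $\mathrm{HH}^1(B)$ into a Lie subalgebra and two explicit modules over it. In characteristic zero this subalgebra is the direct sum of $\mathrm{HH}^1(A)$ and an abelian Lie algebra, and we determine exactly how gluing changes the semisimple quotient of $\mathrm{HH}^1$. Over an algebraically closed field of characteristic zero, we prove that this quotient is invariant under every stable equivalence between radically graded algebras.

*Mathematics Subject Classification (2020):* 16E40, 16G10, 16G70, 18G65.

*Keywords:* Hochschild cohomology; Levi subalgebra; multiplier algebra; radical embedding; stable equivalence.

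## 1. Introduction

Let $k$ be a field and let $A$ be a finite dimensional quiver algebra with Jacobson radical $J$. A subalgebra $B$ with the same radical is obtained by gluing vertices of the quiver, and $B\subseteq A$ is called a radical embedding. If a source is glued to a sink, then $A$ and $B$ are stably equivalent [MV1, KL], although in general not of Morita type.

For stable equivalences of Morita type, the Lie algebra $\mathrm{HH}^1$ is well understood. In the self-injective case, Rouquier [R] proved the invariance of the connected outer automorphism group, and Briggs and Rubio y Degrassi [BR] proved that of the restricted Lie structure. Pan [P] has recently removed self-injectivity from both results. These proofs use the bimodules defining the equivalence. General stable equivalences have no such bimodules; see [XZ, CX] for recent work on them.

Liu, Rubio y Degrassi and Wen [LRW] treat the gluing of two vertices. They assume that the characteristic is zero or large, and that two spaces $V_{\mathcal E}\subseteq V_{\mathcal{AP}}$ attached to the gluing coincide. They then show that $\mathrm{HH}^1(A)$ is a quotient of $\mathrm{HH}^1(B)$ by an ideal of dimension at most one. It follows that
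$$\mathfrak l(A):=\mathrm{HH}^1(A)/\operatorname{rad}\mathrm{HH}^1(A)$$
is unchanged when a source is glued to a sink. In that case the extension is central, and they split it for monomial algebras in characteristic zero.

This raises three questions. What happens when $V_{\mathcal E}\ne V_{\mathcal{AP}}$? Does the extension split for non-monomial algebras? Is $\mathfrak l$ preserved by stable equivalences that come neither from gluing nor from bimodules?

Write $a\approx i$ if $a$ and $i$ are distinct vertices that are glued together. Put $V=J/J^2$, let $Z$ be the two-sided annihilator of $J$ in $J$, and let $S_{ai}$ be the simple top of the bimodule $Ae_a\otimes e_iA$. Let $t$ be the amount by which gluing increases the first Betti number of the quiver.

**Theorem A** (Theorem 3.3). *Let $B$ be obtained from $A$ by gluing non-isolated vertices. Outside one exceptional case in characteristic two,*
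$$\mathrm{HH}^1(B)\simeq\mathcal H\oplus\bigoplus_{a\approx i}\operatorname{Ext}^1_{A^e}(S_{ai},J)\oplus\bigoplus_{a\approx i,\ b\approx j}\operatorname{Hom}_k(e_iVe_j,e_aZe_b).$$
*Here $\mathcal H$ is a (restricted) Lie subalgebra, and the other two terms are $\mathcal H$-submodules. Moreover, $\mathcal H$ is a central extension by $k^t$ of the subalgebra of $\mathrm{HH}^1(A)$ that preserves the radical at the glued vertices.*

The hypothesis $V_{\mathcal E}=V_{\mathcal{AP}}$ says precisely that the last two terms vanish. Our second result removes the monomial hypothesis, as well as the restriction to a source and a sink.

**Theorem B** (Theorem 3.4). *If $\operatorname{char}k$ is zero or large enough, then $\mathcal H\simeq\mathrm{HH}^1(A)\oplus k^t$ as (restricted) Lie algebras.*

Next we attach to the non-unital algebra $J$ a semisimple Lie algebra $\mathfrak c(J)$, a semisimple associative algebra $R$, and the space $N=(Z+J^2)/J^2$. None of these depends on the vertices.

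**Theorem C** (Theorem 4.2, Corollary 4.3). *If $\operatorname{char}k=0$, then*
$$\mathfrak l(A)\simeq\mathfrak c(J)\oplus\bigoplus_i[e_iRe_i,e_iRe_i]\oplus\bigoplus_{i,j}\mathfrak{sl}(e_iNe_j).$$
*Hence $\mathfrak l(A)$ embeds in $\mathfrak l(B)$ for every gluing. If $k$ is algebraically closed, then $\mathfrak l(A)$ and $\mathfrak l(B)$ have the same simple ideals outside type $\mathsf A$.*

The formula also gives a necessary and sufficient condition for $\mathfrak l(A)\simeq\mathfrak l(B)$. When $J^2=0$ only its last term remains, which recovers the semisimple part of Sánchez-Flores' description [SF].

Finally, we consider arbitrary $k$-linear equivalences $\underline{\operatorname{mod}}A\simeq\underline{\operatorname{mod}}B$. Call $A$ *radically graded* if $A\simeq\operatorname{gr}A:=\bigoplus_nJ^n/J^{n+1}$. Examples are the monomial, quadratic and Koszul algebras.

**Theorem D** (Theorem 5.6, Corollary 5.7). *Let $k$ be algebraically closed of characteristic zero, and let $A$ and $B$ be any stably equivalent finite dimensional algebras. Then $\mathfrak l(A)$ embeds in $\mathfrak l(\operatorname{gr}B)$. In particular, if $A$ and $B$ are radically graded, then*
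$$\mathrm{HH}^1(A)/\operatorname{rad}\mathrm{HH}^1(A)\simeq\mathrm{HH}^1(B)/\operatorname{rad}\mathrm{HH}^1(B).$$

The algebras may have nodes and need not be self-injective, and the equivalence need not be triangulated. We do not know whether the last isomorphism holds without the grading hypothesis.

The closest precedent for the proof is the work of Rickard and Rouquier [RR]. For triangle equivalences between stable categories of self-injective algebras, they reconstruct $\operatorname{gr}B$ from the images of the simple modules. We use almost split sequences in place of the triangulation, and we make the reconstruction equivariant for a Levi subalgebra. The transport of exact sequences goes back to [AR, MV2], and iterated universal extensions are familiar from noncommutative deformation theory [K]. The multipliers used for Theorems A and C go back to Hochschild [H]. The nuclei of a tensor are used in a similar way in [BMW].

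**Outline.** Section 2 fixes notation. Theorems A and B are proved in Section 3, Theorem C in Section 4, and Theorem D in Section 5. Section 6 contains examples.

## 2. Preliminaries

### 2.1. Quiver algebras and derivations

Algebras and left modules are finite dimensional. A quiver algebra is an algebra $A=kQ/I$ with $I$ admissible. We write $A=E\oplus J$, where $E=\bigoplus_i ke_i$ and $e_iJe_j$ is spanned by paths from $j$ to $i$. Thus $i$ is a source if $e_iJ=0$, and a sink if $Je_i=0$. Let $n_A$ and $c_A$ be the numbers of vertices and connected components of $Q$. Put
$$V=J/J^2,\qquad Z=\{z\in J\mid zJ=Jz=0\},\qquad J^E=\bigoplus_ie_iJe_i.$$

Let $\operatorname{Der}_E(A)$ be the space of derivations vanishing on $E$. We identify its elements with the $E$-bimodule maps $J\to A$ that satisfy the Leibniz rule. Since $E$ is separable,
$$\mathrm{HH}^1(A)=\operatorname{Der}_E(A)/\operatorname{ad}(E\oplus J^E).$$
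The following fact is standard.

**Lemma 2.1.** *If $\operatorname{char}k=0$, or if $\operatorname{char}k=p$ and $J^{p-1}=0$, then every $d\in\operatorname{Der}_E(A)$ preserves $J$.*

*Proof.* Otherwise $d(x)$ is a unit of $e_iAe_i$ for some $x\in e_iJe_i$. Choose $m$ with $x^m=0$ and $m!\ne0$ in $k$. Then $0=d^m(x^m)\equiv m!\,d(x)^m \pmod J$, a contradiction. ∎

### 2.2. Semisimple quotients

In characteristic zero, put $\mathfrak g^{ss}=\mathfrak g/\operatorname{rad}\mathfrak g$ for a finite dimensional Lie algebra $\mathfrak g$. We use three standard facts.

- If $\mathfrak a$ is an ideal, then $\mathfrak g^{ss}\simeq\mathfrak a^{ss}\oplus(\mathfrak g/\mathfrak a)^{ss}$.
- Every semisimple subalgebra of $\mathfrak g$ embeds in $\mathfrak g^{ss}$.
- If $\Lambda$ is associative and $\bar\Lambda=\Lambda/\operatorname{rad}\Lambda$, then the Lie algebra $\Lambda$ has $\Lambda^{ss}\simeq[\bar\Lambda,\bar\Lambda]$.

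Since $\operatorname{ad}(E\oplus J^E)$ is solvable, we have $\mathfrak l(A)=\operatorname{Der}_E(A)^{ss}$.

### 2.3. Gluing and multipliers

Let $\sim$ be an equivalence relation on the vertices. Let $E'$ be spanned by the *class sums* $f=\sum_{j\sim i}e_j$. The quiver algebra $B=E'\oplus J$ is obtained from $A$ by *gluing*. Every subalgebra with radical $J$ has this form.

We write $a\approx i$ if $a\sim i$ and $a\ne i$, and we then call $i$ a *glued* vertex. Put
$$t=(n_A-c_A)-(n_B-c_B).$$

A *multiplier* of $J$ is a pair $(l,r)$ of linear endomorphisms of $J$ such that
$$l(xy)=l(x)y,\qquad r(xy)=xr(y),\qquad r(x)y=xl(y).$$
Multipliers form a unital algebra $\operatorname{Mul}(J)$ with product $(l,r)(l',r')=(ll',r'r)$. The map $\operatorname{ad}(l,r)=l-r$ is a derivation of $J$. Left and right multiplication define an algebra homomorphism $A\to\operatorname{Mul}(J)$.

Let $\operatorname{Mul}_{ai}$ consist of the pairs $(l,r)$ such that $l:e_iJ\to e_aJ$ is right $A$-linear, $r:Je_a\to Je_i$ is left $A$-linear, and $r(x)y=xl(y)$ for $x\in Je_a$, $y\in e_iJ$. Extension by zero makes $\operatorname{Mul}_{ai}$ a subspace of $\operatorname{Mul}(J)$.

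**Lemma 2.2.** *The cokernel of $e_aJe_i\to\operatorname{Mul}_{ai}$ is $\operatorname{Ext}^1_{A^e}(S_{ai},J)$.*

*Proof.* The radical of the projective bimodule $P=Ae_a\otimes e_iA$ is the sum of $Ae_a\otimes e_iJ$ and $Je_a\otimes e_iA$. These intersect in $Je_a\otimes e_iJ$. Bimodule maps from the two summands to $J$ correspond to maps $l$ and $r$ as above, and they agree on the intersection exactly when $r(x)y=xl(y)$. Thus $\operatorname{Hom}_{A^e}(\operatorname{rad}P,J)=\operatorname{Mul}_{ai}$, while $\operatorname{Hom}_{A^e}(P,J)=e_aJe_i$. ∎

## 3. First Hochschild cohomology

In this section $k$ is arbitrary and $B$ is obtained from $A$ by gluing. Define
$$\mathcal D_A=\{d\in\operatorname{Der}_E(A)\mid d(e_iJe_i)\subseteq J\text{ for all glued }i\},$$
$$\mathcal D_B=\{d\in\operatorname{Der}_{E'}(B)\mid d(fJf)\subseteq J\text{ for all class sums }f\text{ of glued vertices}\}.$$
Restriction makes $\mathcal D_A$ a (restricted) Lie subalgebra of $\mathcal D_B$. Let $\mathrm{HH}^1(A)_\sim$ be the image of $\mathcal D_A$ in $\mathrm{HH}^1(A)$. It equals $\mathrm{HH}^1(A)$ under the hypothesis of Lemma 2.1, and also when no glued vertex carries a loop.

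**Exceptional case.** The characteristic is two, and some class consists of two vertices $i,j$ joined by an arrow $j\to i$ that is the only arrow starting at $j$ and the only arrow ending at $i$.

**Lemma 3.1.** *Suppose that no glued vertex is isolated. Outside the exceptional case, $\mathcal D_B=\operatorname{Der}_{E'}(B)$.*

*Proof.* Let $d\in\operatorname{Der}_{E'}(B)\setminus\mathcal D_B$. Since $d(J^2)\subseteq J$, there is an arrow $x:j\to i$, with both ends in a class of glued vertices, such that $d(x)\equiv\lambda f\pmod J$ and $\lambda\ne0$. Here $f$ is the sum of that class.

Let $y$ be an arrow ending at a vertex $m\approx j$. Then $xy=0$, so
$$0=d(x)y+xd(y)\equiv\lambda y+\mu x\pmod{J^2}$$
for some scalar $\mu$. Hence $y=x$. Symmetrically, every arrow starting at a vertex $m\approx i$ equals $x$.

A vertex of the class other than $i,j$ would therefore be isolated. So the class is $\{i,j\}$, with $i\ne j$. Finally, applying $d$ to $x^2=0$ gives $2\lambda=0$. This is the exceptional case. ∎

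**Proposition 3.2.** *For every equivalence relation on the vertices,*
$$\mathcal D_B=\mathcal D_A\oplus\bigoplus_{a\approx i}\operatorname{ad}(\operatorname{Mul}_{ai})\oplus\bigoplus_{a\approx i,\ b\approx j}\operatorname{Hom}_k(e_iVe_j,e_aZe_b),$$
*and $\operatorname{ad}$ is injective on each $\operatorname{Mul}_{ai}$ that occurs.*

*Proof.* All three terms lie in $\mathcal D_B$. On $e_iJe_j$ they change, respectively, neither index, exactly one index, and both indices. Moreover, $l$ changes only the left index and $r$ only the right one. This gives the directness of the sum and the injectivity.

Let $d\in\mathcal D_B$. For $x\in e_iJe_j$, put
$$\begin{aligned}d_0(x)&=e_id(x)e_j,&l(x)&=(1-e_i)d(x)e_j,\\ r(x)&=-e_id(x)(1-e_j),&c(x)&=(1-e_i)d(x)(1-e_j).\end{aligned}$$
Then $d=d_0+l-r+c$. If $d(x)\notin J$, then $i=j$ is not glued and $d(x)=d_0(x)$. Hence $l,r,c$ take values in $J$.

Take $y\in e_mJe_n$. Multiply the Leibniz rule for $xy$ by $e_i$ or $1-e_i$ on the left, and by $e_n$ or $1-e_n$ on the right. We obtain
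$$\begin{aligned}d_0(xy)&=(d_0(x)-r(x))y+x(d_0(y)+l(y)),&c(xy)&=0,\\ l(xy)&=(l(x)+c(x))y,&r(xy)&=x(r(y)-c(y)).\end{aligned}$$
If $j=m$, then $r(x)y$, $xl(y)$, $c(x)y$ and $xc(y)$ vanish. If $j\ne m$, then $xy$, $d_0(x)y$, $xd_0(y)$, $l(x)y$ and $xr(y)$ vanish.

In both cases $d_0$ satisfies the Leibniz rule, $(l,r)$ satisfies the multiplier identities, and $c(xy)=c(x)y=xc(y)=0$. So $d_0\in\mathcal D_A$, and $c$ is a map $V\to Z$. The pair $(l,r)$ is the sum of the elements
$$\bigl(y\mapsto e_al(e_iy),\ x\mapsto r(xe_a)e_i\bigr)\in\operatorname{Mul}_{ai}.$$
Since $d$ is an $E'$-bimodule map, indices change only within their classes. ∎

**Theorem 3.3.** *Suppose that no glued vertex is isolated, and exclude the exceptional case. Then $\mathrm{HH}^1(B)=\mathcal H\oplus\mathcal M\oplus\mathcal Z$, where $\mathcal H$ is a (restricted) Lie subalgebra and*
$$\mathcal M\simeq\bigoplus_{a\approx i}\operatorname{Ext}^1_{A^e}(S_{ai},J),\qquad \mathcal Z\simeq\bigoplus_{a\approx i,\ b\approx j}\operatorname{Hom}_k(e_iVe_j,e_aZe_b)$$
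*are $\mathcal H$-submodules. There is a central extension of (restricted) Lie algebras*
$$0\to k^t\to\mathcal H\to\mathrm{HH}^1(A)_\sim\to0.$$

*Proof.* By Lemma 3.1, $\mathrm{HH}^1(B)$ is the quotient of $\mathcal D_B$ by
$$\operatorname{ad}(E'\oplus J^E)\oplus\bigoplus_{a\approx i}\operatorname{ad}(e_aJe_i).$$
Proposition 3.2 and Lemma 2.2 give the decomposition, with $\mathcal H=\mathcal D_A/\operatorname{ad}(E'\oplus J^E)$. Elements of $\mathcal D_A$ change no index, so bracketing with them preserves each term.

An element of $\operatorname{ad}(J^E)$ maps $J$ into $J^2$, whereas $\operatorname{ad}(\sum z_ie_i)$ multiplies an arrow $j\to i$ by $z_i-z_j$. Hence $\operatorname{ad}E\cap\operatorname{ad}J^E=0$ and $\dim\operatorname{ad}E=n_A-c_A$. Likewise $\dim\operatorname{ad}E'=n_B-c_B$.

The kernel of $\mathcal H\to\mathrm{HH}^1(A)_\sim$ is therefore $\operatorname{ad}E/\operatorname{ad}E'$, of dimension $t$. It is central because $\operatorname{ad}E$ commutes with all $E$-bimodule maps. ∎

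For two glued vertices, the space $V_{\mathcal{AP}}$ of [LRW] is the sum of the last two terms in Proposition 3.2, and $V_{\mathcal E}=\bigoplus_{a\approx i}\operatorname{ad}(e_aJe_i)$. Thus $V_{\mathcal{AP}}/V_{\mathcal E}\simeq\mathcal M\oplus\mathcal Z$.

**Theorem 3.4.** *In the setting of Theorem 3.3, suppose that $\operatorname{Der}_E(A)$ preserves $J$ and that all nonzero integers $\dim e_iVe_j$ are invertible in $k$. This holds if $\operatorname{char}k$ is zero or large enough. Then $\mathcal H\simeq\mathrm{HH}^1(A)\oplus k^t$ as (restricted) Lie algebras.*

*Proof.* Here $\mathcal D_A=\operatorname{Der}_E(A)$. Regard the space $k^{Q_1}$ of functions on the arrows as an abelian Lie algebra, with pointwise $p$-th powers in characteristic $p$. Define $\theta:\mathcal D_A\to k^{Q_1}$ by
$$\theta(d)(\alpha)=\frac{\operatorname{tr}(d\mid e_iVe_j)}{\dim e_iVe_j}\qquad(\alpha:j\to i).$$
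This map kills commutators and $\operatorname{ad}J^E$. It respects $p$-th powers, since $\operatorname{tr}(d^p)=\operatorname{tr}(d)^p$.

We have $\theta(\operatorname{ad}\sum z_ie_i)(\alpha)=z_i-z_j$. Hence $\theta|_{\operatorname{ad}E}$ is injective and defined over the prime field. Choose a left inverse $\rho$ defined over the prime field. Then $\rho$ also respects $p$-th powers.

Now $\rho\theta$ induces a (restricted) homomorphism $\mathcal H\to\operatorname{ad}E/\operatorname{ad}E'$ that is the identity on this central ideal. Its kernel is a complementary ideal. ∎

Some condition on the arrow multiplicities is needed. As noted in [LRW], the $n$-Kronecker quiver gives the non-split extension $\mathfrak{gl}_n\to\mathfrak{pgl}_n$ when $p\mid n$.

**Corollary 3.5.** *Let $\operatorname{char}k=0$, and let $B$ be obtained from any quiver algebra $A$ by gluing a source and a sink, neither of them isolated. Then $\mathrm{HH}^1(B)\simeq\mathrm{HH}^1(A)\oplus k^t$, where $t=1$ if the two vertices lie in the same block and $t=0$ otherwise.*

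*Proof.* If $a\approx i$, then one of $e_aJ,e_iJ$ is zero, and so is one of $Je_a,Je_i$. Hence $\mathcal M=\mathcal Z=0$. ∎

## 4. The semisimple quotient

In this section $\operatorname{char}k=0$. Put
$$N=(Z+J^2)/J^2,\qquad W=V/N.$$
Derivations of $J$, and both components of any multiplier, preserve $J^2$ and $Z$. They therefore act on $N$ and on $W$.

Let $\mathfrak g$ be the image of $\operatorname{Der}(J)$ in $\mathfrak{gl}(W)$. Let $\Lambda$ be the image of $\operatorname{Mul}(J)$ in $\operatorname{End}(W)\times\operatorname{End}(W)^{op}$.

**Lemma 4.1.** *The space $W$ is a $\Lambda$-bimodule. The map $\operatorname{ad}:\Lambda\to\mathfrak g$ is a Lie homomorphism, its kernel is central, and its image is an ideal.*

*Proof.* For multipliers $(l,r)$ and $(l',r')$ we have
$$y\,l(r'x)=r(y)r'(x)=r'(r(y)x)=r'(y\,l(x))=y\,r'(lx).$$
Symmetrically, $l(r'x)\,y=r'(lx)\,y$. Thus $lr'-r'l$ has image in $Z$ and vanishes on $W$. This makes $W$ a bimodule and $\operatorname{ad}$ a Lie homomorphism.

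If $l=r$ on $W$, then this operator commutes with every $l'$ and every $r'$. So $(l,r)$ is central in $\Lambda$.

Finally, applying $d\in\operatorname{Der}(J)$ to the multiplier identities shows that $([d,l],[d,r])$ is a multiplier. Its image under $\operatorname{ad}$ is $[d,l-r]$. ∎

Define
$$R=\Lambda/\operatorname{rad}\Lambda,\qquad\mathfrak c(J)=(\mathfrak g/\operatorname{ad}\Lambda)^{ss}.$$
Like $N$, these depend only on the multiplication of $J$. The vertices of $A$ give orthogonal idempotents $e_i$ of $\Lambda$ and of $R$, possibly zero, whose sum is $1$.

**Theorem 4.2.** *For every quiver algebra $A$ with radical $J$,*
$$\mathfrak l(A)\simeq\mathfrak c(J)\oplus\bigoplus_i[e_iRe_i,e_iRe_i]\oplus\bigoplus_{i,j}\mathfrak{sl}(e_iNe_j).$$

*Proof.* By Lemma 2.1, $\operatorname{Der}_E(A)$ is a subalgebra of $\operatorname{Der}(J)$. Let $\mathfrak g_E$ be its image in $\mathfrak g$, and consider
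$$\operatorname{Der}_E(A)\longrightarrow\mathfrak g_E\oplus\bigoplus_{i,j}\mathfrak{gl}(e_iNe_j).$$
An element of the kernel acts nilpotently on $V$, and hence on $J$. So the kernel is nilpotent by Engel's theorem.

The map is also onto. Indeed, every $E$-bimodule endomorphism of $N$ is induced by a bimodule map $V\to Z$, and such a map is a derivation that acts as zero on $W$. Therefore
$$\mathfrak l(A)\simeq\mathfrak g_E^{ss}\oplus\bigoplus_{i,j}\mathfrak{sl}(e_iNe_j).$$

Let $\pi$ be the projection of $\mathfrak{gl}(W)$ onto the $E$-bimodule maps, given by $\pi(\varphi)(w)=\sum_{i,j}e_i\varphi(e_iwe_j)e_j$. Apply Proposition 3.2 to the relation with a single class, for which $\mathcal D_B=\operatorname{Der}(J)$. Its third term acts as zero on $W$, so
$$\mathfrak g=\mathfrak g_E+\operatorname{ad}\Lambda,\qquad\pi(\mathfrak g)=\mathfrak g_E.$$
Since $W$ is a $\Lambda$-bimodule, $\pi(\operatorname{ad}\lambda)=\operatorname{ad}(\sum_ie_i\lambda e_i)$. Hence $\mathfrak g_E\cap\operatorname{ad}\Lambda=\operatorname{ad}(\bigoplus_ie_i\Lambda e_i)$, and we have an exact sequence
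$$0\to\operatorname{ad}\Bigl(\bigoplus_ie_i\Lambda e_i\Bigr)\to\mathfrak g_E\to\mathfrak g/\operatorname{ad}\Lambda\to0.$$
The kernel of $\operatorname{ad}$ is abelian. By §2.2, the left term therefore has semisimple quotient $\bigoplus_i[e_iRe_i,e_iRe_i]$, and the result follows. ∎

**Corollary 4.3.** *Let $B$ be obtained from $A$ by any gluing. Then $\mathfrak l(A)$ embeds in $\mathfrak l(B)$. The two are isomorphic if and only if both of the following hold:*

1. *$e_aRe_i=0$ whenever $a\approx i$;*
2. *for all class sums $f,f'$, at most one summand $e_iNe_j$ of $fNf'$ is nonzero.*

*If $k$ is algebraically closed, then the simple ideals of $\mathfrak l(A)$ outside type $\mathsf A$, counted with multiplicity, depend only on the algebra $J$.*

*Proof.* Theorem 4.2 applies to $B$ with the same $\mathfrak c(J)$, $R$ and $N$. Letting $i,j$ range over the classes of $f,f'$, we have inclusions
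$$\bigoplus_i[e_iRe_i,e_iRe_i]\subseteq[fRf,fRf],\qquad\bigoplus_{i,j}\mathfrak{sl}(e_iNe_j)\subseteq\mathfrak{sl}(fNf').$$
Since $e_aRe_i=[e_a,e_aRe_i]$ for $a\ne i$, the first inclusions are all equalities exactly when (1) holds. The second are all equalities exactly when (2) holds. Comparing dimensions gives the criterion.

Over an algebraically closed field, each $e_iRe_i$ is a product of matrix algebras. So every simple ideal outside $\mathfrak c(J)$ has type $\mathsf A$. ∎

## 5. Stable equivalences

In this section $k$ is algebraically closed of characteristic zero, and $F:\underline{\operatorname{mod}}A\to\underline{\operatorname{mod}}B$ is a $k$-linear equivalence. We no longer assume that $B$ is a subalgebra of $A$. Our aim is to make a Levi subalgebra of the derivations of $A$ act faithfully on $\operatorname{gr}B$.

### 5.1. Removing nodes

The Lie algebra $\mathrm{HH}^1$ is Morita invariant, and $\operatorname{gr}(eBe)=e(\operatorname{gr}B)e$ for a full idempotent $e$. We may therefore take $A$ and $B$ to be quiver algebras.

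A vertex $i$ is a *node* if $Je_iJ=0$ and $i$ is neither a source nor a sink. In this case we can replace $e_i$ by orthogonal idempotents $e_+,e_-$, acting on $x\in J$ by
$$e_+x=e_ix,\qquad xe_-=xe_i,\qquad xe_+=e_-x=0.$$
The new algebra is associative because $Je_iJ=0$, and it has fewer nodes. Gluing its source $e_-$ to its sink $e_+$ recovers the original algebra, and the same holds for the associated graded algebras.

Gluing a non-isolated source to a non-isolated sink preserves the stable category [MV1] (see also [KL]). By Corollary 3.5 it also preserves $\mathfrak l(-)$ and $\mathfrak l(\operatorname{gr}-)$. **We may thus assume that neither $A$ nor $B$ has nodes.**

The next lemma is known (see [MV1]); we include a proof.

**Lemma 5.1.** *Over an algebra $A$ without nodes, let $0\to X\xrightarrow{a}L\to C\to0$ be almost split. Then $a$ factors through a projective module if and only if $X$ is projective.*

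*Proof.* Suppose that $X$ is not projective and that $a$ factors through a projective module. Since $a$ is irreducible, $L$ is projective. Thus $L\to C$ is a projective cover and $X\subseteq JL$.

If $X$ were not simple, a surjection from $X$ onto a simple module would extend to $L$. This is impossible, because the extension vanishes on $JL$. So $X$ is the simple module at a vertex $i$, and $i$ is neither a source nor a sink.

Since $i$ is not a node, there is $y\in e_iJe_m$ with $Jy\ne0$. The inclusion $X\simeq Ay/Jy\to Ae_m/Jy$ does not split. It therefore extends to $L$, and the extension lifts to $L\to Ae_m$. The image of $X$ then contains an element $(1+x)y$, with $x\in J$, that is killed by $J$. But $J(1+x)y=Jy\ne0$, a contradiction. The converse is clear. ∎

### 5.2. Transporting extensions

The Auslander–Reiten translation is an equivalence $\tau:\underline{\operatorname{mod}}\to\overline{\operatorname{mod}}$, and there is an isomorphism
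$$\operatorname{Ext}^1(M,Y)\simeq\underline{\operatorname{Hom}}(\tau^{-1}Y,M)^*\tag{1}$$
natural in both variables [ASS, IV.2]. Put $F'=\tau F\tau^{-1}$. We obtain a natural isomorphism
$$\Phi:\operatorname{Ext}^1_A(M,Y)\simeq\operatorname{Ext}^1_B(FM,F'Y).$$
Isomorphisms involving $F$ are taken modulo projectives, and those involving $F'$ modulo injectives.

Let $\xi:0\to Y\xrightarrow{f}L\xrightarrow{g}M\to0$ be exact. Maps from projective modules lift along $g$, which gives the following observation.

> $(*)$ If $gh=u$ in the stable category, then $h$ can be changed within its stable class so that $gh=u$ as module maps.

It follows that the sequence
$$\underline{\operatorname{Hom}}(-,Y)\to\underline{\operatorname{Hom}}(-,L)\to\underline{\operatorname{Hom}}(-,M)\to\operatorname{Ext}^1(-,Y)\tag{2}$$
is exact.

Call $\xi$ *minimal* if every $\varphi\in\operatorname{End}(Y)$ with $\varphi_*\xi=\xi$ is invertible. A morphism $g$ is *right minimal* if $gh=g$ forces $h$ to be invertible. Two right minimal morphisms that factor through each other differ by an isomorphism of their sources.

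**Lemma 5.2.** *Let $\xi':0\to Y'\to L'\xrightarrow{g'}M'\to0$ correspond to $\xi$ under $\Phi$ and given isomorphisms $FM\simeq M'$, $F'Y\simeq Y'$. Suppose that $Y$ and $Y'$ have no injective summands and that $\xi'$ is minimal. Then there is an isomorphism $FL\simeq L'$ identifying $Fg$ with $g'$.*

*Proof.* An endomorphism of $Y$ or $Y'$ is invertible if and only if it is invertible modulo injectives. Hence $\xi$ is minimal too.

Suppose that $gh=g$ stably. By $(*)$ we may assume equality as module maps. Then $h$ restricts to an endomorphism of $Y$ fixing $\xi$, so $h$ is invertible. Thus $g$ is right minimal in the stable category, and so is $g'$.

By (2) and the naturality of $\Phi$, the morphisms $Fg$ and $g'$ have the same image in $\underline{\operatorname{Hom}}(-,M')$. They therefore factor through each other. ∎

Let $S_i$ be the simple $B$-modules, and let $\Sigma$ be the set of $i$ such that $S_i$ is not injective. We choose $A$-modules $X_i$ as follows.

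- For $i\notin\Sigma$, take $X_i$ without projective summands, and fix $FX_i\simeq S_i$.
- For $i\in\Sigma$, take $X_i$ indecomposable and non-injective, and fix $F'X_i\simeq S_i$.

For $i\in\Sigma$, fix also an almost split sequence
$$\eta_i:0\to X_i\xrightarrow{a_i}L_i\xrightarrow{b_i}C_i\to0.$$
Then $FC_i\simeq\tau^{-1}S_i$. By (1), for $i,j\in\Sigma$,
$$\dim\operatorname{Ext}^1_A(C_i,X_j)=\dim\operatorname{Ext}^1_B(\tau^{-1}S_i,S_j)=\dim\overline{\operatorname{Hom}}(S_j,S_i)=\delta_{ij}.\tag{3}$$
Consequently $\Phi(\eta_i)$ is an almost split sequence
$$\eta_i':0\to S_i\xrightarrow{a_i'}L_i'\xrightarrow{b_i'}\tau^{-1}S_i\to0.$$

**Lemma 5.3.** *For $i\in\Sigma$ there are isomorphisms $FL_i\simeq L_i'$ and $FX_i\simeq S_i$ identifying $Fb_i$ with $b_i'$ and $Fa_i$ with $a_i'$.*

*Proof.* Lemma 5.2 gives the first isomorphism. By (2), $Fa_i$ and $a_i'$ then factor through each other.

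If both are stably zero, then $X_i$ and $S_i$ are projective by Lemma 5.1, and there is nothing to prove. Otherwise both are nonzero morphisms whose sources have local endomorphism rings. Such morphisms are right minimal, which gives the second isomorphism. ∎

We fix these isomorphisms. With this normalization we can identify the monomorphisms in certain exact sequences, as well as the epimorphisms.

Suppose that $FM\simeq M'$. For $j\in\Sigma$, use $\Phi$ to identify $H_j=\operatorname{Ext}^1_A(M,X_j)$ with $\operatorname{Ext}^1_B(M',S_j)$. The canonical element of $\bigoplus_jH_j^*\otimes H_j$ defines the *universal extensions*
$$\xi:0\to\bigoplus_{j\in\Sigma}H_j^*\otimes X_j\xrightarrow{f}L\xrightarrow{g}M\to0,$$
$$\xi':0\to\bigoplus_{j\in\Sigma}H_j^*\otimes S_j\xrightarrow{f'}L'\xrightarrow{g'}M'\to0.$$

**Proposition 5.4.** *There is an isomorphism $FL\simeq L'$ identifying $Ff$ with $f'$.*

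*Proof.* Naturality gives $\Phi(\xi)=\xi'$. The left term of $\xi'$ has endomorphism algebra $\prod_j\operatorname{End}(H_j^*)$, and only the identity fixes the canonical element. So $\xi'$ is minimal. Use Lemma 5.2 to identify $FL$ with $L'$ and $Fg$ with $g'$.

Fix $j\in\Sigma$ and $\lambda\in H_j^*$. Let $\iota_\lambda$ and $\iota'_\lambda$ be the maps $x\mapsto\lambda\otimes x$ on $X_j$ and $S_j$. It suffices to prove that $F(f\iota_\lambda)=f'\iota'_\lambda$.

By (1) and (3), the pullback pairing
$$\underline{\operatorname{Hom}}(C_j,M)\times H_j\to\operatorname{Ext}^1_A(C_j,X_j)=k\eta_j$$
is perfect. Choose $u:C_j\to M$ with $u^*\zeta=\lambda(\zeta)\eta_j$ for all $\zeta\in H_j$. By (3), $u^*\xi=(\iota_\lambda)_*\eta_j$. Hence there is $h:L_j\to L$ with
$$ha_j=f\iota_\lambda,\qquad gh=ub_j.$$

Choose module maps $h',u'$ representing $Fh,Fu$. By $(*)$ we may assume that $g'h'=u'b_j'$. Then $h'a_j'=f'v$ for some map $v$ defined on $S_j$, and
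$$v_*\eta_j'=(u')^*\xi'=(\iota'_\lambda)_*\eta_j'.$$
Since $S_j$ is simple, $v=\iota'_\mu$ for some $\mu\in H_j^*$. The last equation then reads $\mu\otimes\eta_j'=\lambda\otimes\eta_j'$, so $\mu=\lambda$. By Lemma 5.3, in the stable category we have
$$f'\iota'_\lambda=h'a_j'=F(ha_j)=F(f\iota_\lambda).\qquad ∎$$

### 5.3. Transporting a Levi subalgebra

Let $\mathfrak s$ be a Levi subalgebra of $\operatorname{Der}_E(A)$, so that $\mathfrak s\simeq\mathfrak l(A)$. An *equivariant* module is an $A$-module with an action of $\mathfrak s$ such that
$$s(ax)=s(a)x+a\,s(x).$$

If $M$ and $Y$ are equivariant, then $\mathfrak s$ acts on the finite dimensional space of derivations $\delta:A\to\operatorname{Hom}_k(M,Y)$ by
$$(s\delta)(a)=s\circ\delta(a)-\delta(a)\circ s-\delta(s(a)).$$
This induces an action on the quotient $\operatorname{Ext}^1_A(M,Y)$, natural for equivariant maps. By complete reducibility, an invariant class has an invariant representative $\delta$. The class is therefore represented by an exact sequence of equivariant modules.

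**Lemma 5.5.** *Every $X_i$ admits an equivariant structure.*

*Proof.* This is clear if $X=X_i$ is zero or projective. Otherwise $X$ is indecomposable and non-projective, and
$$\dim\underline{\operatorname{Hom}}(X,X_j)=\dim\underline{\operatorname{Hom}}(S_i,S_j)=\delta_{ij}\quad\text{for all }j.$$

Let $G$ be the identity component of the group of automorphisms of $A$ that fix $E$ pointwise. Its Lie algebra is $\operatorname{Der}_E(A)$. For $\gamma\in G$, let $X^\gamma$ be $X$ with $a$ acting as $\gamma(a)$. Put $h_j(\gamma)=\dim\operatorname{Hom}_A(X^\gamma,X_j)$, and let $p_j(\gamma)$ be the dimension of the subspace of maps that factor through a projective module.

The function $h_j$ is the nullity of a matrix depending regularly on $\gamma$. The function $p_j$ is the rank of such a matrix, because the subspace is spanned by the maps
$$x\mapsto\gamma^{-1}(\varphi(x))\,y,\qquad\varphi\in\operatorname{Hom}_A(X,A),\ y\in X_j.$$
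Hence, on an open neighbourhood $O$ of $1$, we have $h_j(\gamma)\le h_j(1)$ and $p_j(\gamma)\ge p_j(1)$ for all $j$. In particular $h_j(\gamma)-p_j(\gamma)\le\delta_{ij}$ on $O$.

On the other hand, $F(X^\gamma)$ is represented by an indecomposable non-projective module. A surjection from that module onto a simple module is stably nonzero, since otherwise it would lift to a surjection onto the projective cover. Thus $h_j(\gamma)-p_j(\gamma)\ge1$ for some $j$. For $\gamma\in O$ this forces $j=i$ and $h_i(\gamma)=h_i(1)$.

The spaces $\operatorname{Hom}_A(X^\gamma,X)$ therefore form a vector bundle on $O$. The identity of $X$ extends to a local section, which is invertible near $1$. So the subgroup $\{\gamma\mid X^\gamma\simeq X\}$ contains a nonempty open set, and hence equals $G$.

It follows that the algebraic group
$$\widetilde G=\{(\gamma,\varphi)\in G\times\mathrm{GL}(X)\mid\varphi(ax)=\gamma(a)\varphi(x)\text{ for all }a,x\}$$
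maps onto $G$. In characteristic zero the induced map of Lie algebras is onto as well. By Levi's theorem it splits over $\mathfrak s$, and a splitting is an equivariant structure on $X$. ∎

**Theorem 5.6.** *If $A$ and $B$ are stably equivalent finite dimensional algebras, then $\mathfrak l(A)$ is isomorphic to a subalgebra of $\mathfrak l(\operatorname{gr}B)$.*

*Proof.* We keep the reductions and notation above, and we fix equivariant structures on the $X_i$. Write $B=E_B\oplus\mathfrak r$ with $\mathfrak r=\operatorname{rad}B$. Let $\epsilon_j$ be the vertices of $B$, and put $B_n=\mathfrak r^n/\mathfrak r^{n+1}$. Note that $\epsilon_j\mathfrak r=0$ for $j\notin\Sigma$.

**Step 1: equivariant models of $B/\mathfrak r^n$.** Put $U_1=\bigoplus_iX_i$. Given $U_n$, put $H_{n,j}=\operatorname{Ext}^1_A(U_n,X_j)$ and form the universal extension
$$0\to\bigoplus_{j\in\Sigma}H_{n,j}^*\otimes X_j\xrightarrow{f_n}U_{n+1}\to U_n\to0.$$
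If $U_n$ is equivariant, then so is the left term, and the canonical class is invariant. By induction we may take all these sequences to be equivariant.

On the other side,
$$\operatorname{Ext}^1_B(B/\mathfrak r^n,S_j)=\operatorname{Hom}_B(\mathfrak r^n,S_j)=(\epsilon_jB_n)^*,$$
and the universal extension of $B/\mathfrak r^n$ is
$$0\to B_n\xrightarrow{f_n'}B/\mathfrak r^{n+1}\to B/\mathfrak r^n\to0.$$
Starting from $FU_1\simeq B/\mathfrak r$, Proposition 5.4 gives isomorphisms $FU_n\simeq B/\mathfrak r^n$ that identify $Ff_n$ with $f_n'$. In particular $\epsilon_jB_n=H_{n,j}^*$ becomes an $\mathfrak s$-module. For $n=1$, each $\epsilon_jB_1\epsilon_i=\operatorname{Ext}^1_A(X_i,X_j)^*$ is a submodule.

**Step 2: the action is by derivations.** For $m\in\Sigma$, restriction along $f_n$ is an $\mathfrak s$-linear map
$$H_{n+1,m}\to\bigoplus_{j\in\Sigma}H_{n,j}\otimes\operatorname{Ext}^1_A(X_j,X_m).$$
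Under $\Phi$ it becomes restriction along $f_n'$.

We compute the latter. For $y\in\epsilon_j\mathfrak r^n$, the map $S_j\to B/\mathfrak r^{n+1}$ defined by $y$ lifts to right multiplication by $y$ from $B\epsilon_j$ to $B$. On syzygies this is right multiplication $\mathfrak r\epsilon_j\to\mathfrak r^{n+1}$. So restriction along $f_n'$ is dual to the multiplication
$$B_1\otimes_{E_B}B_n\to B_{n+1},$$
which is therefore $\mathfrak s$-linear.

By induction, the surjection from the tensor algebra $T_{E_B}(B_1)$ onto $\operatorname{gr}B$ is $\mathfrak s$-linear, where $\mathfrak s$ acts on the tensor algebra by derivations. We obtain a homomorphism
$$\mathfrak s\to\operatorname{Der}_{E_B}(\operatorname{gr}B).$$

**Step 3: the action is faithful.** Let $\mathfrak k$ be the kernel of this homomorphism. It is semisimple, and it acts trivially on $\operatorname{Ext}^1_A(X_i,X_j)$ for all $i$ and all $j\in\Sigma$.

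Call a $\mathfrak k$-equivariant module *good* if it has a filtration by equivariant submodules whose factors are among the $X_i$, with their chosen actions. If $M$ is good and $j\in\Sigma$, then $\mathfrak k$ acts trivially on $\operatorname{Ext}^1_A(M,X_j)$. This follows from the long exact sequence and complete reducibility.

We claim that every $B$-module $L'$ is stably isomorphic to $FL$ for some good $L$. We use induction on length, the zero module being clear. Choose an exact sequence $0\to S_j\to L'\to M'\to0$ and a good $M$ with $FM\simeq M'$.

- If the sequence splits, take $L=X_j\oplus M$.
- Otherwise $j\in\Sigma$ and the sequence is minimal. The corresponding class in $\operatorname{Ext}^1_A(M,X_j)$ is $\mathfrak k$-invariant, so its middle term $L$ can be made good. By Lemma 5.2, $FL\simeq L'$.

This proves the claim. Since $F$ is an equivalence, every $A$-module is stably isomorphic to a good one.

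Let $\mathfrak a$ be any two-sided ideal of $A$. Then $A/\mathfrak a$ is a direct summand of a $\mathfrak k$-equivariant module $L\oplus A^q$. For $s\in\mathfrak k$, compose the action of $s$ with the inclusion and projection of this summand. We get a linear endomorphism $\psi$ of $A/\mathfrak a$ with
$$\psi(ax)=s(a)x+a\psi(x).$$
Taking $a\in\mathfrak a$ and $x=1$ gives $s(a)\in\mathfrak a$. Thus $\mathfrak k$ preserves every ideal of $A$.

Apply this to $\mathfrak a=kx+J^2$ with $x\in e_iJe_j$. It shows that $\mathfrak k$ preserves every line in $e_iVe_j$, and so acts there by scalars. Since $\mathfrak k$ is perfect, these scalars vanish. Hence $\mathfrak k$ acts trivially on every $J^n/J^{n+1}$, and on $A$ by complete reducibility. So $\mathfrak k=0$.

Therefore $\mathfrak s$ is a semisimple subalgebra of $\operatorname{Der}_{E_B}(\operatorname{gr}B)$. By §2.2 it embeds in $\mathfrak l(\operatorname{gr}B)$. ∎

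**Corollary 5.7.** *Let $A$ and $B$ be stably equivalent finite dimensional algebras.*

1. *If both are radically graded, then $\mathfrak l(A)\simeq\mathfrak l(B)$.*
2. *In general, $\mathfrak l(A)$ embeds in $\bigoplus_{S,T}\mathfrak{sl}(\operatorname{Ext}^1_B(S,T))$, where $S,T$ run over the simple $B$-modules. In particular, if the quiver of $B$ has no two distinct parallel arrows, then $\mathrm{HH}^1(A)$ is solvable.*

*Proof.* For (1), apply Theorem 5.6 in both directions and compare dimensions. For (2), take $B$ basic. A Levi subalgebra of $\operatorname{Der}_{E_B}(\operatorname{gr}B)$ acts faithfully on the space of arrows, by complete reducibility, and it acts with trace zero on each space of parallel arrows. ∎

## 6. Examples

The first example shows that the middle term in Theorem 4.2 is needed.

**Example 6.1.** Let $\operatorname{char}k=0$ and $m\ge2$. Let $A$ have arrows $x_i:0\to i$ and $y_i:i\to\infty$ for $1\le i\le m$, with relations $y_ix_i=y_jx_j$. Both $\operatorname{Der}_E(A)$ and $\operatorname{ad}E$ have dimension $m+1$, so $\mathrm{HH}^1(A)=0$.

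Glue the vertices $1,\dots,m$. Then $t=m-1$ and $\mathcal Z=0$. For $a\approx i$ we have $e_aJe_i=0$, and $\operatorname{Mul}_{ai}$ is spanned by $(x_i\mapsto x_a,\ y_a\mapsto y_i)$. By Theorem 3.3,
$$\dim\mathrm{HH}^1(B)=(m-1)+m(m-1)=m^2-1.$$
These multipliers and $e_1,\dots,e_m$ form a system of matrix units in $R$. Hence $\mathrm{HH}^1(B)\simeq\mathfrak{sl}_m$ by Theorem 4.2, although $N=0$.

The next example contrasts type $\mathsf A$ with the other types.

**Example 6.2.** Let $k$ be algebraically closed of characteristic zero. Gluing two local algebras of radical square zero, with $m$ and $n$ loops, replaces $\mathfrak{sl}_m\oplus\mathfrak{sl}_n$ by $\mathfrak{sl}_{m+n}$ (compare [LRW, Section 6]).

Now suppose that $A$ has a local block whose radical has basis $x_1,\dots,x_m,z$, where $m\ge7$ and the only nonzero products are $x_i^2=z$. The derivations of this block act on its arrows through $\mathfrak{so}_m\oplus k$, with nilpotent kernel. By Corollary 4.3, $\mathfrak{so}_m$ remains a direct summand of $\mathfrak l(B)$ after every gluing.

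The exceptional case does occur, even when the glued vertices are neither sources nor sinks.

**Example 6.3.** Let $\operatorname{char}k=2$, and let $A$ be the path algebra of $1\xrightarrow{w}2\xrightarrow{x}3\xrightarrow{y}4$. Gluing $2$ and $3$ gives the relations $x^2=yw=0$. The assignment $x\mapsto e_2+e_3$, $w\mapsto0$, $y\mapsto0$ respects them. It defines a derivation of $B$ outside $\mathcal D_B$.

Finally, the embedding in Theorem 5.6 can be proper.

**Example 6.4.** Let $A=B$ have arrows $\alpha_1,\alpha_2:1\to2$ and $\beta:2\to3$, together with a path $p$ of length three from $1$ to $3$ through two further vertices. Impose $\beta\alpha_1=p$ and $\beta\alpha_2=0$.

Every element of $\operatorname{Der}_E(A)$ preserves $e_2Ze_1=k\alpha_2$, so $\mathfrak l(A)=0$. In $\operatorname{gr}B$ both products $\beta\alpha_i$ vanish, and $\mathfrak l(\operatorname{gr}B)\simeq\mathfrak{sl}_2$.
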